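# The sharp Hölder threshold for the Smoluchowski–Kramers limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much Hölder regularity of the medium is needed for the small-mass limit of the Langevin equation. Let the friction be $C^\alpha$ and the temperature $C^\beta$, in dimension $d\ge2$. For matrix friction, which includes magnetic fields, the limit holds for all such media if and only if $\alpha+\beta>1$. For scalar friction it holds for all such media if and only if $\alpha+\beta+\min(\alpha,\beta)>1$. When $\alpha=\beta$, the critical exponents are therefore $1/2$ and $1/3$. Above the threshold we prove convergence in phase space, with a rate for the position. At the threshold a spurious force can appear along a sequence of masses, and the limit need not exist. Below the scalar threshold, a single force-free medium produces every bounded Hölder force field as a subsequential limit. In dimension one there is no threshold.

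## 1. Introduction and results

Consider a particle of mass $m=\varepsilon^2\le1$ in $\mathbb R^d$. Its position $X^\varepsilon$ and scaled velocity $Z^\varepsilon=\sqrt m\,\dot X^\varepsilon$ solve
$$dX=\varepsilon^{-1}Z\,dt,\qquad dZ=-\varepsilon^{-2}\gamma(X)Z\,dt+\varepsilon^{-1}F(X)\,dt+\varepsilon^{-1}\sigma(X)\,dW. \tag{1}$$
A *medium* is a triple $c=(\gamma,\sigma,F)$ of bounded Hölder coefficients such that $\gamma^s=(\gamma+\gamma^\top)/2$ and $\sigma=\sigma^\top$ are uniformly positive definite. The antisymmetric part of $\gamma$ represents a magnetic field. Put $\mu=\gamma^{-1}$, and define $M(x)$ by $\gamma M+M\gamma^\top=\sigma\sigma^\top$.

The Smoluchowski–Kramers approximation replaces $X^\varepsilon$ by the diffusion $X$ with generator
$$Lu=M:\nabla w+F\cdot w,\qquad w=\mu^\top\nabla u. \tag{2}$$
The term containing $\nabla\mu$ is the noise-induced drift.

A medium is *thermal* if $\sigma\sigma^\top=2T\gamma^s$ for a temperature $T(x)$. Then $M=TI$ and
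$$Lu=T\operatorname{div}(\mu^\top\nabla u)+\mu F\cdot\nabla u. \tag{3}$$
This divergence-form operator defines a diffusion for all Hölder exponents (Lemma 5). A thermal medium is *isotropic* if $\gamma$ is scalar.

### Previous results

The formula for the limit goes back to [17]. Hottovy, McDaniel, Volpe and Wehr [14] proved convergence for $C^1$ matrix coefficients; see also [10, 13]. For $C^2$ friction, Birrell and Wehr obtained rates [2] and identified the joint limit of position and scaled velocity [3]. They later derived higher-order approximations [4]. Xie and Yang [18] weakened the regularity assumptions on the coefficients. Recent work includes a hypocoercive proof for smooth equilibrium media [5] and a central limit theorem for $C^{2+\beta}$ friction [16].

To my knowledge, all convergence theorems for (1) in a fixed medium with variable friction and temperature need the noise-induced drift to be a function. They therefore need a full derivative of the friction. I know of no earlier example of a fixed, continuous, nondegenerate medium in which the approximation fails.

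### New results

Let $\alpha,\beta\in(0,1)$, $\theta=\min(\alpha,\beta)$ and $F\in C^\theta$. All Hölder norms include the supremum norm. Write $\langle z\rangle=(1+|z|^2)^{1/2}$. We consider four classes of media.

| Class | Assumptions | $\kappa$ |
|---|---|---|
| (G) general | $\gamma,\sigma\in C^\alpha$, with $\beta:=\alpha$ | $2\alpha-1$ |
| (T) thermal | $\gamma\in C^\alpha$, $T\in C^\beta$ | $\alpha+\beta-1$ |
| (I) isotropic | $\gamma\in C^\alpha$, $T\in C^\beta$ | $\min(\theta,\ \alpha+\beta+\theta-1)$ |
| (O) $d=1$ | $\gamma\in C^\alpha$, $T\in C^\beta$ | $\theta$ |

In class (G) with $\alpha>1/2$, $X$ means the limit of the diffusions (2) of the mollified media. We prove that this limit exists.

**Theorem 1 (convergence).** *Suppose that the medium belongs to one of these classes and that $\kappa>0$.*

*(a) For $\lambda>0$ and $\varphi\in C_b^\infty$,*
$$\Big|\mathbb E_{x,z}\int_0^\infty e^{-\lambda t}\varphi(X^\varepsilon_t)\,dt-\mathbb E_x\int_0^\infty e^{-\lambda t}\varphi(X_t)\,dt\Big|\le C\varepsilon^\kappa\|\varphi\|_{C^1}\langle z\rangle^6. \tag{4}$$
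*The constant depends only on $d,\alpha,\beta,\lambda$ and the Hölder and ellipticity bounds.*

*(b) If the deterministic initial data converge to $(x,z)$ and $0<t_1<\dots<t_k$, then*
$$\big(X^\varepsilon,Z^\varepsilon_{t_1},\dots,Z^\varepsilon_{t_k}\big)\Rightarrow\big(X,\ M(X_{t_1})^{1/2}N_1,\dots,M(X_{t_k})^{1/2}N_k\big)$$
*in $C([0,\infty);\mathbb R^d)\times\mathbb R^{dk}$. The $N_j$ are standard Gaussian vectors, independent of each other and of $X$.*

For thermal media, write $X[\gamma,T,F]$ for the diffusion generated by (3).

**Theorem 2 (sharpness, including the endpoint).** *Let $d\ge2$, and let $\Gamma$ be a constant matrix with $\Gamma^s>0$. Suppose that either*

- *$\Gamma$ is not a multiple of $I$ and $\alpha+\beta\le1$, or*
- *$\Gamma=I$ and $\alpha+\beta+\theta\le1$.*

*Then there is a thermal medium with $F=0$, $\gamma=\Gamma+\zeta I$, $\zeta\in C^\alpha$ and $T\in C^\beta$ that has the following property. For some nowhere vanishing $G\in C^\theta$, some sequences $\varepsilon_n,\varepsilon_n'\to0$, and every initial condition,*
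$$X^{\varepsilon_n'}\Rightarrow X[\gamma,T,0],\qquad X^{\varepsilon_n}\Rightarrow X[\gamma,T,G],$$
*and these two laws differ. The pair $(\zeta,T)$ can be taken arbitrarily close to $(0,1)$ in the supremum norm.*

Thus, for $d\ge2$, the condition $\kappa>0$ is necessary in each of (G), (T) and (I). An arbitrarily weak constant magnetic field raises the critical exponent from $1/3$ to $1/2$.

**Theorem 3 (every force occurs).** *Let $d\ge2$ and $\alpha+\beta+\theta<1$. There is one isotropic medium with $\gamma\in C^\alpha$, $T\in C^\beta$ and $F=0$ that has the following property. For every vector field $G\in C^\theta$ there is a sequence $\varepsilon_n\to0$ such that $X^{\varepsilon_n}\Rightarrow X[\gamma,T,G]$ for every initial condition.*

We treat time-independent coefficients and convergence in law. We do not claim that the rates in (4) are optimal.

### The mechanism

The particle moves at speed $\varepsilon^{-1}$ and forgets its velocity over a distance $\varepsilon$. On that scale, friction and temperature oscillate by $\varepsilon^\alpha$ and $\varepsilon^\beta$. Together they act as a ratchet and produce a drift of order $\varepsilon^{\alpha+\beta-1}$. In an isotropic medium this bilinear effect cancels, and the leading term is cubic.

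The cancellation parallels Maxwell's observation that thermal stresses drive no gas flow at linear order, although they do at nonlinear order [15]. The counting of exponents, and our use of mollification, follow the Constantin–E–Titi proof of energy conservation above Onsager's exponent $1/3$ [8]. We also use the classical methods of entropy dissipation and perturbed test functions. For periodic homogenization of Langevin equations, see [12].

## 2. Preliminaries

"Smooth" coefficients belong to $C_b^\infty$. In Sections 2–4, implicit constants depend only on the quantities listed in Theorem 1(a), unless stated otherwise. We write $c_n\to c$ for locally uniform convergence within one class, with uniform Hölder and ellipticity bounds. Every medium is such a limit of smooth media.

The generator of (1) is
$$\mathcal L=\varepsilon^{-2}A+\varepsilon^{-1}(z\cdot\nabla_x+F\cdot\nabla_z),\qquad A=\Sigma:\nabla_z^2-\gamma z\cdot\nabla_z,\quad \Sigma=\tfrac12\sigma\sigma^\top.$$
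Let $\Pi\Theta(x)$ be the mean of $\Theta(x,\cdot)$ under $\mathcal N(0,M(x))$. Then $\Pi A=0$.

A bar denotes convolution with a smooth, compactly supported probability kernel at scale $\varepsilon$. For $f\in C^\alpha$ and $j\ge1$,
$$|\bar f-f|\lesssim\varepsilon^\alpha,\qquad |\nabla^j\bar f|\lesssim\varepsilon^{\alpha-j}. \tag{5}$$
The same bounds hold for $e^{v\Delta}f$, with $\sqrt v$ in place of $\varepsilon$. For bounded $f$ they hold with $\alpha=0$.

### The kinetic process

We use the following special case of [7, Theorem 1.1]. If $\sigma$ is bounded, Hölder and uniformly elliptic, then
$$dY=Z\,dt,\qquad dZ=\sigma(Y)\,dW \tag{6}$$
has a unique weak solution. Its density at time $1$ is bounded by a constant depending only on $d$ and the Hölder and ellipticity data.

For $p\ge2$ we have $\mathcal L\langle z\rangle^p\le\varepsilon^{-2}(C_p-c_p\langle z\rangle^p)$. This excludes explosion, so localization and Girsanov's theorem show that (1) is weakly well posed. Moreover, for all $\iota,t_*>0$,
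$$\sup_t\mathbb E\langle Z_t\rangle^p\le C_p\langle z\rangle^p,\qquad \mathbb E\sup_{t\le t_*}\langle Z_t\rangle^p\le C_{p,\iota,t_*}\,\varepsilon^{-\iota}\langle z\rangle^p. \tag{7}$$
For the second bound, Itô's formula and the Burkholder–Davis–Gundy inequality give the case $\iota=2$ for every $p$. Apply this to a high moment and use Jensen's inequality. The bounds (7) do not involve Hölder norms.

For fixed $\varepsilon$, the law of (1) is continuous under convergence of the initial data and locally uniform convergence of uniformly bounded, uniformly elliptic media. Indeed, the laws are tight, and every limit solves the well-posed limiting martingale problem. We call this *continuity at fixed mass*.

### The limit process

We use the standard martingale criterion for convergence. It follows from [9, Theorems 3.9.1, 3.9.4, 3.10.2 and 4.8.10], applied in the one-point compactification of $\mathbb R^d$.

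**Lemma 4.** *Let $X$ be a conservative Feller process started at $x$, with generator $L$ on $C_0(\mathbb R^d)$. Let $X^n$ be continuous adapted processes with $X_0^n\to x$. Suppose that, for each $u$ in a core of $L$,*
$$u(X_t^n)-\int_0^tLu(X_s^n)\,ds=\text{martingale}+e^n_t,\qquad \mathbb E\sup_{t\le t_*}|e_t^n|\to0\ \text{ for all }t_*.$$
*Then $X$ has continuous paths and $X^n\Rightarrow X$.*

**Lemma 5.** *For every thermal medium $c$, the operator (3) generates a conservative Feller diffusion. Its resolvent $R_\lambda[c]$ satisfies $\|R_\lambda\varphi\|_{C^{1+\alpha}}\lesssim\|\varphi\|_\infty$. Its law is continuous under $c_n\to c$ and convergence of the starting point.*

*Proof.* After division by $T$, the equation $\lambda u-Lu=\varphi$ is in divergence form with $C^\alpha$ principal coefficients. The interior Schauder estimate [11, Theorem 8.32] gives
$$\|u\|_{C^{1+\alpha}}\lesssim\|u\|_\infty+\|\varphi\|_\infty$$
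for bounded $C^{1+\alpha}_{\rm loc}$ weak solutions.

Such solutions are unique. Suppose that $\varphi=0$ and $\sup u>0$. Translate along a maximizing sequence and pass to a limit. We get a solution of an equation of the same type that attains a positive maximum. It is constant by the strong maximum principle [11, Theorem 8.19], which contradicts $\lambda>0$.

Approximation by smooth media gives existence, positivity and $\lambda\|R_\lambda\varphi\|_\infty\le\|\varphi\|_\infty$. Compactness and uniqueness give the following stability property. If $c_n\to c$, and $\varphi_n\to\varphi$ boundedly and locally uniformly, then $R_\lambda[c_n]\varphi_n\to R_\lambda[c]\varphi$ locally uniformly. We apply it three times.

- Translations to infinity show that, for $\varphi\in C_0$, the function $R_\lambda[c]\varphi$ vanishes at infinity, uniformly over media with given bounds.
- The rescalings $x\mapsto x_0+\lambda^{-1/2}x$ show that $\lambda R_\lambda\varphi\to\varphi$ uniformly as $\lambda\to\infty$, for $\varphi\in C_0$.
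- Cutoffs $\varphi_n\uparrow1$ satisfy $\lambda R_\lambda\varphi_n\to1$.

The Hille–Yosida theorem now gives a conservative Feller process. Also $R_\lambda[c_n]\varphi\to R_\lambda[c]\varphi$ uniformly for $\varphi\in C_0$. Lemma 4, applied first to smooth $c_n$, gives continuity of the paths and then continuity of the law. ∎

## 3. Local equilibrium

The scaled velocity is locally Gaussian up to an error $\varepsilon^\beta$. This exponent depends only on the regularity of $M$, and the observable needs no regularity at all.

**Proposition 6.** *Let the medium be smooth. If $\Theta$ is measurable, $|\Theta(x,z)|\le\langle z\rangle^3$ and $\Pi\Theta=0$, then*
$$\int_0^\infty e^{-\lambda t}\,\big|\mathbb E_{x_0,z_0}\Theta(X_t^\varepsilon,Z_t^\varepsilon)\big|\,dt\lesssim\varepsilon^\beta\langle z_0\rangle^6.$$

*Proof.* Let $f_t$ be the density of the process, which is smooth for $t>0$ by Hörmander's theorem. Write $\mathbb E_t$ for integration against $f_t$. Set
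$$q=\tfrac12z\cdot M^{-1}z,\qquad r=\nabla_z(\log f_t+q),\qquad \mathcal I(t)=\mathbb E_t|r|^2,\qquad H(t)=\int f_t\log f_t.$$

*Step 1: Fisher information controls the error.* For fixed $x$, write $f_t\,dz=g^2\,d\mathcal N$, where $\mathcal N=\mathcal N(0,M(x))$ and $g\ge0$. Let $g_0=\int g\,d\mathcal N$. The Gaussian Poincaré inequality gives
$$\Big|\int\Theta f_t\,dz\Big|=\Big|\int\Theta\,(g-g_0)(g+g_0)\,d\mathcal N\Big|\lesssim\Big(\int|r|^2f_t\,dz\Big)^{1/2}\Big(\int\langle z\rangle^6f_t\,dz\Big)^{1/2}.$$
Integrating in $x$ and using (7), we obtain
$$|\mathbb E_t\Theta|\lesssim\langle z_0\rangle^3\,\mathcal I(t)^{1/2}. \tag{8}$$

*Step 2: the entropy at time $\varepsilon^2$.* Compare $(X_{\varepsilon^2s}/\varepsilon,\,Z_{\varepsilon^2s})_{s\le1}$ with the solution of (6) for the coefficient $\sigma(\varepsilon\,\cdot)$. By Girsanov's theorem and (7), the relative entropy is $O(\langle z_0\rangle^2)$. The reference density at time $1$ is bounded uniformly in $\varepsilon$. Hence
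$$H(\varepsilon^2)\le C\langle z_0\rangle^2+d\log(1/\varepsilon). \tag{9}$$

*Step 3: entropy balance.* For $t\ge\varepsilon^2$, in time-integrated form,
$$\varepsilon^2H'=\mathbb E_t\big[\operatorname{tr}\gamma-\Sigma\nabla_z\log f_t\cdot\nabla_z\log f_t\big]=-\mathbb E_t[\Sigma r\cdot r]-\mathbb E_t[Aq]. \tag{10}$$
To justify the first equality, take $B_n$ with $B_n(0)=0$, $B_n'(1)=1$ and $B_n''(s)=s^{-1}1_{[1/n,n]}(s)$. Then
$$\partial_tB_n(f)=\mathcal L^*B_n(f)+\varepsilon^{-2}\big[\operatorname{tr}\gamma\,(fB_n'(f)-B_n(f))-B_n''(f)\,\Sigma\nabla_zf\cdot\nabla_zf\big].$$
Integrate against cutoffs in $(x,z)$. These can be removed because $|B_n(f)|\le C_nf$ and the coefficients grow at most linearly. Now let $n\to\infty$. The two terms in brackets converge monotonically, and the moment bounds control the negative part of $f\log f$.

The second equality in (10) follows by integration by parts, using $\operatorname{tr}(\Sigma M^{-1})=\operatorname{tr}\gamma$ and $\gamma z\cdot\nabla_zq=\Sigma\nabla_zq\cdot\nabla_zq$.

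*Step 4: a free energy with mollified covariance.* Put
$$\tilde q=\tfrac12z\cdot\bar M^{-1}z,\qquad \Phi=\tilde q+\langle x-x_0\rangle,\qquad \mathcal F(t)=H(t)+\mathbb E_t\Phi.$$
Jensen's inequality gives $\mathcal F\ge-\log\int e^{-\Phi}\ge-C$. By (10),
$$\mathcal F'=-\varepsilon^{-2}\mathbb E_t[\Sigma r\cdot r]+\mathbb E_t\Theta_0,\qquad \Theta_0=\varepsilon^{-2}A(\tilde q-q)+\varepsilon^{-1}(z\cdot\nabla_x\Phi+F\cdot\nabla_z\Phi).$$
The second summand of $\Theta_0$ is odd in $z$, so $\Pi\Theta_0=0$. Since $M\in C^\beta$, (5) gives $|\Theta_0|\lesssim\varepsilon^{\beta-2}\langle z\rangle^3$. By (8) and Young's inequality,
$$\mathcal F'\le-c\,\varepsilon^{-2}\mathcal I+C\varepsilon^{2\beta-2}\langle z_0\rangle^6.$$
With (9) and $\beta<1$, this yields
$$\int_{\varepsilon^2}^t\mathcal I(s)\,ds\lesssim\varepsilon^{2\beta}(1+t)\langle z_0\rangle^6.$$
Insert this in (8). The interval $[0,\varepsilon^2]$ contributes only $O(\varepsilon^2\langle z_0\rangle^3)$. ∎

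In a thermal medium, $\varepsilon^{-2}\mathbb E_t[\Sigma r\cdot r]$ is the entropy production rate, whose anomalous limit in smooth media was found in [6]. The proof bounds it by $m^{\beta-1}$, on average over time.

## 4. Proof of Theorem 1

We first prove (4) for smooth media. Let $\|\varphi\|_{C^1}\le1$, $u=R_\lambda\varphi\in C_b^\infty$ and $w=\mu^\top\nabla u$.

Call a function $\mathcal E(x,z)$ *negligible* if
$$|\mathcal E|\lesssim\varepsilon^{\kappa-\beta}\langle z\rangle^3\qquad\text{and}\qquad|\Pi\mathcal E|\lesssim\varepsilon^\kappa.$$
Note that $\kappa\le\theta\le\beta$ in every class. It suffices to find a smooth $\psi$, with polynomially bounded derivatives, such that
$$|\psi|\lesssim\varepsilon\langle z\rangle\qquad\text{and}\qquad\mathcal E:=\mathcal L(u+\psi)-Lu\ \text{ is negligible}. \tag{11}$$
Indeed, Dynkin's formula gives
$$(u+\psi)(x,z)=\mathbb E_{x,z}\int_0^\infty e^{-\lambda t}(\varphi+\lambda\psi-\mathcal E)(X_t^\varepsilon,Z_t^\varepsilon)\,dt.$$
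Proposition 6, applied to $\mathcal E-\Pi\mathcal E$, then proves (4).

We use repeatedly that, for a vector field $Y(x)$,
$$\mathcal L(\varepsilon z\cdot Y)=-\varepsilon^{-1}z\cdot\gamma^\top Y+z\otimes z:\nabla Y+F\cdot Y. \tag{12}$$
In thermal media, put $\varrho=\operatorname{div}w=(\lambda u-\varphi-F\cdot w)/T$. Lemma 5 gives
$$\|w\|_{C^\alpha}+\|\varrho\|_{C^\theta}\lesssim1. \tag{13}$$

### 4.1 The classes (T), (O) and (G)

Take $\psi=\varepsilon z\cdot\bar w$. By (12),
$$\mathcal L(u+\psi)=\varepsilon^{-1}z\cdot\gamma^\top(w-\bar w)+z\otimes z:\nabla\bar w+F\cdot\bar w. \tag{14}$$

In class (T) this is $O(\varepsilon^{\alpha-1}\langle z\rangle^2)$. Its Gaussian mean is $T\bar\varrho+F\cdot\bar w=Lu+O(\varepsilon^\theta)$. So (11) holds with $\kappa=\alpha+\beta-1$.

In class (O), $w'=\varrho$ is bounded. Then (14) is $O(\langle z\rangle^2)$, and (11) holds with $\kappa=\theta$.

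In class (G), with $\alpha>1/2$, write
$$Lu=\operatorname{div}(M\mu^\top\nabla u)-(\operatorname{div}M)\cdot w+F\cdot w.$$
The principal part is elliptic because $M\mu^\top+\mu M=2\mu\Sigma\mu^\top$. Multiplication is bounded from $C^{1/2}\times C^{\alpha-1}$ to $C^{\alpha-1}$ [1, Theorems 2.82 and 2.85]. Hence $(\operatorname{div}M)\cdot w=f_0+\operatorname{div}f_1$ with $\|f_i\|_{C^\alpha}\lesssim\|u\|_{C^{3/2}}$. The Schauder estimate gives $\|u\|_{C^{1+\alpha}}\lesssim1+\|u\|_{C^{3/2}}$, and interpolation gives $\|w\|_{C^\alpha}\lesssim1$. Thus (14) is again $O(\varepsilon^{\alpha-1}\langle z\rangle^2)$.

Let $\phi_\varepsilon$ be the mollifier. Then
$$M:\nabla\bar w\,(x)-\overline{M:\nabla w}\,(x)=\int\phi_\varepsilon(x-y)\,(M(x)-M(y)):\nabla w(y)\,dy=O(\varepsilon^{2\alpha-1}).$$
To see this, rescale to $\varepsilon=1$ and apply Young's bound $|\int f\,dg|\lesssim\|f\|_{C^\alpha}[g]_{C^\alpha}$ along coordinate segments. Finally, $M:\nabla w=\lambda u-\varphi-F\cdot w$ is bounded in $C^\alpha$. So the mean of (14) is $Lu+O(\varepsilon^{2\alpha-1})$, which proves (11).

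### 4.2 The isotropic class

Here $\kappa-\beta\le\alpha+\theta-1$. Every term of size $\varepsilon^{\alpha+\theta-1}\langle z\rangle^3$ therefore meets the first condition for negligibility.

*Step 1: an exact corrector for frozen coefficients.* Let $p=(\nu,S)$ range over a compact subset of $(0,\infty)^2$. It represents a frozen mobility and temperature. Write $f_v=e^{v\Delta}f$, and set
$$\ell=\varepsilon\nu,\qquad a=a(\tau)=1-e^{-\tau},\qquad v=v(\tau)=\ell^2S\int_0^\tau a(s)^2ds.$$
Define
$$\Psi(x,z;p)=\varepsilon\int_0^\infty\omega_\tau\,d\tau,\qquad \omega_\tau=e^{-\tau}\,z\cdot w_v(x+\ell az).$$
Direct differentiation, using $a'=1-a$, gives
$$(\ell z\cdot\nabla_x+S\Delta_z-z\cdot\nabla_z)\,\omega_\tau=\partial_\tau\omega_\tau+2S\ell ae^{-\tau}\varrho_v(x+\ell az).$$
Since $\int_0^\infty2ae^{-\tau}d\tau=1$, integration in $\tau$ and (13) yield
$$(\ell z\cdot\nabla_x+S\Delta_z-z\cdot\nabla_z)\Psi=-\varepsilon z\cdot w+\varepsilon^2\nu S\tilde\varrho,\qquad \tilde\varrho=\varrho+O(\varepsilon^\theta\langle z\rangle). \tag{15}$$
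We have $v\asymp\varepsilon^2\min(\tau^3,\tau)$. The heat-kernel version of (5) gives
$$|\Psi|\lesssim\varepsilon\langle z\rangle,\qquad |\nabla_z\Psi-\varepsilon w|+|\Delta_z\Psi|+|\partial_p\Psi|\lesssim\varepsilon^{1+\alpha}\langle z\rangle^2. \tag{16}$$
The worst singularity at $\tau=0$ occurs in $\Delta_z\Psi$. It is $a^2(v/\varepsilon^2)^{\alpha/2-1}\asymp\tau^{3\alpha/2-1}$, which is integrable.

*Step 2: variable coefficients.* Now take $p(x)=(\nu,S)=(\bar\mu(x),\bar T(x))$ and $\psi_0=\Psi(x,z;p(x))$. By (15) and $\nabla u=\gamma w$,
$$\mathcal L(u+\psi_0)=S\tilde\varrho+\varepsilon^{-1}F\cdot\nabla_z\psi_0+\mathcal E_1+\mathcal E_2+\mathcal E_3,$$
where
$$\begin{aligned}
\mathcal E_1&=\varepsilon^{-2}(\gamma-\nu^{-1})\big[T\Delta_z\psi_0-z\cdot(\nabla_z\psi_0-\varepsilon w)\big],\\
\mathcal E_2&=\varepsilon^{-2}\nu^{-1}(T-S)\,\Delta_z\psi_0,\\
\mathcal E_3&=\varepsilon^{-1}\textstyle\sum_{j=1}^2(z\cdot\nabla p_j)\,\partial_{p_j}\Psi.
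\end{aligned}$$
The first two terms sum to $Lu+O(\varepsilon^\theta\langle z\rangle^2)$. By (5) and (16), each $\mathcal E_i$ is $O(\varepsilon^{\alpha+\theta-1}\langle z\rangle^3)$. It remains to examine their means.

Gaussian integration by parts gives $\Pi\mathcal E_1=0$.

For $z\sim\mathcal N(0,sI)$, put $\hat v=v+s\ell^2a^2/2$. Integration by parts also gives
$$\begin{aligned}
\mathbb E[\Delta_z\Psi]&=\varepsilon\int_0^\infty e^{-\tau}\big(2\ell a\,\varrho_{\hat v}+s\ell^3a^3\Delta\varrho_{\hat v}\big)d\tau,\\
\mathbb E[z\Psi]&=\varepsilon\int_0^\infty e^{-\tau}\big(s\,w_{\hat v}+s^2\ell^2a^2\nabla\varrho_{\hat v}\big)d\tau.
\end{aligned} \tag{17}$$
Since $\ell^2a^2\lesssim\hat v$ and $\varrho$ is bounded, the first line is $O(\varepsilon^2)$. Hence $\Pi\mathcal E_2=O(\varepsilon^\beta)$. So $\mathcal E_1$ and $\mathcal E_2$ are negligible.

*Step 3: the remaining mean is a divergence.* Replacing the variance $T$ by $S$ in $\Pi\mathcal E_3$ costs $O(\varepsilon^\beta\varepsilon^{\alpha+\theta-1})=O(\varepsilon^\kappa)$.

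Differentiate the second line of (17) in $p_j$ at fixed $s$, and then put $s=S$. The derivatives of $\hat v$ are $v_1=2\hat v/\nu$ and $v_2=v/S$, both $O(\hat v)$. We have $\partial_{p_j}w_{\hat v}=v_j\Delta w_{\hat v}$. With summation over repeated indices,
$$\Delta w_i=\partial_k\Omega_{ik}+\partial_i\varrho,\qquad \Omega_{ik}=\partial_kw_i-\partial_iw_k.$$
Each term of the differentiated bracket in (17) that contains $\varrho$ is $O(\hat v^{1/2})$. Since $|\nabla p|\lesssim\varepsilon^{\theta-1}$, these terms contribute $O(\varepsilon^\theta)$ to the mean. Therefore
$$\Pi\mathcal E_3=S\,\partial_ip_j\,(\partial_{x_k}\Xi^j_{ik})(x;p(x))+O(\varepsilon^\kappa),\qquad \Xi^j(x;p)=\int_0^\infty e^{-\tau}v_j\,\Omega_{\hat v}(x)\,d\tau.$$
The matrices $\Xi^j$ are antisymmetric. By the heat-kernel bounds,
$$|\Xi^j|+|\partial_p\Xi^j|\lesssim\varepsilon^{1+\alpha},\qquad |\nabla_x\Xi^j|\lesssim\varepsilon^\alpha.$$

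Define $Y_k(x)=\partial_ip_j(x)\,\Xi^j_{ik}(x;p(x))$. Then
$$|Y|+\varepsilon|\nabla Y|\lesssim\varepsilon^{\alpha+\theta},$$
and
$$\operatorname{div}Y=\partial_ip_j\,\partial_{x_k}\Xi^j_{ik}+\partial_{ik}p_j\,\Xi^j_{ik}+\partial_ip_j\,\partial_kp_l\,\partial_{p_l}\Xi^j_{ik}.$$
Antisymmetry kills the second term, and also the summands with $j=l$ in the third. The remaining summands contain one gradient of $\bar\mu$ and one of $\bar T$. They are $O(\varepsilon^{2\alpha+\beta-1})=O(\varepsilon^\kappa)$. Hence
$$\Pi\mathcal E_3=T\operatorname{div}Y+O(\varepsilon^\kappa).$$

By (12), $\mathcal L(\varepsilon z\cdot Y)$ has size $\varepsilon^{\alpha+\theta-1}\langle z\rangle^2$ and mean $T\operatorname{div}Y+O(\varepsilon^{\alpha+\theta})$. So $\mathcal E_3-\mathcal L(\varepsilon z\cdot Y)$ is negligible. Thus $\psi=\psi_0-\varepsilon z\cdot Y$ satisfies (11).

### 4.3 Passage to Hölder media

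For thermal media, (4) follows from the smooth case by Lemma 5 and continuity at fixed mass.

In class (G), take smooth $c_n\to c$. Estimate (4) and continuity at fixed mass show that $R_\lambda[c_n]\varphi$ is locally uniformly Cauchy. Its limit $R_\lambda[c]\varphi$ satisfies (4), so it does not depend on the approximating sequence.

By (7), $\mathbb E_{x,0}|X_t^\varepsilon-x|\lesssim t/\varepsilon$. Together with (4), this shows that for $\varphi\in C_c^\infty$ the resolvents vanish at infinity, uniformly over media with given bounds. They therefore converge strongly on $C_0$, and the resolvent identity passes to the limit. The same two estimates give, for fixed $\lambda$,
$$\|\lambda R_\lambda\varphi-\varphi\|_\infty\lesssim\varepsilon^\kappa\|\varphi\|_{C^1}+\varepsilon^{-1}\|\nabla\varphi\|_\infty\qquad\text{for every }\varepsilon\le1.$$
Applied to slowly varying cutoffs, this gives conservativity. Applied with resolvent parameter $1$ after the rescaling $x\mapsto\lambda^{-1/2}x$, it gives $\lambda R_\lambda\varphi\to\varphi$ as $\lambda\to\infty$. By the Hille–Yosida theorem and Lemma 4, the diffusions of $c_n$ converge to a Feller diffusion $X$ with this resolvent. This completes (a).

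### 4.4 Convergence in phase space

The functions $u=R_1\varphi$ with $\varphi\in C_c^\infty$ form a core. Let $u^\varepsilon(x,z)=\mathbb E_{x,z}\int_0^\infty e^{-t}\varphi(X_t^\varepsilon)\,dt$. Then
$$u^\varepsilon(X_t^\varepsilon,Z_t^\varepsilon)-\int_0^t(u^\varepsilon-\varphi)(X_s^\varepsilon,Z_s^\varepsilon)\,ds$$
is a martingale. By (4), (7) and Lemma 4, $X^\varepsilon\Rightarrow X$.

Fix $t,K>0$ and put $s=t-K\varepsilon^2$. Let $\gamma_s,\sigma_s,M_s$ be the coefficients at $X_s^\varepsilon$. The displacement during $[s,t]$ is $O(K\varepsilon)$ in every $L^p$. Variation of constants therefore gives
$$Z_t^\varepsilon=e^{-K\gamma_s}Z_s^\varepsilon+\varepsilon^{-1}\int_s^te^{-\gamma_s(t-r)/\varepsilon^2}\sigma_s\,dW_r+o_{L^1}(1).$$
The first term is $O(e^{-cK})$ in $L^1$. Given the past up to time $s$, the second is a centered Gaussian with covariance $M_s-e^{-K\gamma_s}M_se^{-K\gamma_s^\top}$. Letting $\varepsilon\to0$ and then $K\to\infty$, we get
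$$(X^\varepsilon|_{[0,t]},Z_t^\varepsilon)\Rightarrow(X|_{[0,t]},M(X_t)^{1/2}N).$$
This holds for every convergent family of initial data. The Markov property at $t_1,\dots,t_k$ now gives (b). ∎

## 5. The drift created by one oscillation

Let $\Gamma$ be as in Theorem 2. In this section the exponents are *critical*: $\alpha+\beta=1$ if $\Gamma$ is not scalar, and $\alpha+\beta+\theta=1$ if $\Gamma=I$.

Let $(\zeta_0,T_0)$ be smooth, with values in a small compact neighborhood $\mathcal U$ of $(0,1)$. Put $\gamma_0=\Gamma+\zeta_0I$ and $\mu_0=\gamma_0^{-1}$. Let $g(x,y)$ and $h(x,y)$ be real trigonometric polynomials in $y$, without constant term and with smooth coefficients in $x$. With $\delta=\varepsilon^\alpha$ and $\eta=\varepsilon^\beta$, consider the thermal medium
$$\gamma=\gamma_0(x)+\delta\,g(x,x/\varepsilon)I,\qquad T=T_0(x)+\eta\,h(x,x/\varepsilon),\qquad F=0. \tag{18}$$
Constants may now depend on $\zeta_0,T_0,g,h$.

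### 5.1 The effective drift

On functions of $(x,y,z)$ evaluated at $y=x/\varepsilon$, the generator is $\varepsilon^{-2}(K+B)+\varepsilon^{-1}z\cdot\nabla_x$. Here
$$K=z\cdot\nabla_y+T_0Q-\gamma_0z\cdot\nabla_z,\qquad B=\delta gA_0+\eta hQ+\delta\eta\,gh\,\Delta_z,$$
with $Q=\gamma_0:\nabla_z^2$ and $A_0=T_0\Delta_z-z\cdot\nabla_z$.

Let $\mathcal A$ be the space of finite sums $u=\sum_ke^{ik\cdot y}u_k(x,z)$, $k\in\mathbb R^d$, in which every derivative of $u_k$ is polynomially bounded in $z$, uniformly in $x$. Let $\pi u$ be the mean of $u_0$ under $\mathcal N(0,T_0I)$.

For fixed $x$, the operator $K$ generates a Gaussian process in $(y,z)$. Its mean, its velocity covariance and its cross covariance converge exponentially fast. Its position covariance is $tT_0(\mu_0+\mu_0^\top)+O(1)$. So the zero mode relaxes exponentially to $\pi u$. After conditioning on the final velocity, each nonzero mode carries a factor $O(e^{-c|k|^2t})$. Differentiation in $z$ or in the parameters costs only polynomial factors. Hence
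$$\mathcal Gu=\int_0^\infty(e^{tK}u-\pi u)\,dt$$
maps $\mathcal A$ to $\mathcal A$ and depends smoothly on $(\zeta_0,T_0)$. It satisfies $K\mathcal Gu=\mathcal GKu=\pi u-u$.

Put $J=\mathcal G(gz)$, a vector-valued function. Define
$$b=\begin{cases}-\mu_0\,\pi(hQJ)&\text{if }\Gamma\text{ is not scalar},\\[2pt] -\mu_0\,\pi\Big(hQ\,\mathcal G\big[1_{\alpha\le\beta}\,gA_0J+1_{\beta\le\alpha}\,hQJ\big]\Big)&\text{if }\Gamma=I.\end{cases} \tag{19}$$

**Proposition 7.** *In the medium (18), $X^\varepsilon\Rightarrow X[\gamma_0,T_0,\gamma_0b]$ for every convergent family of initial data.*

*Proof.* Fix $N\ge3$ with $N\theta\ge1$. Set
$$\chi=\mathcal G\sum_{n=0}^N(B\mathcal G)^nz,\qquad D=\pi\sum_{n=0}^N(B\mathcal G)^nz.$$
Below, $O(\cdot)$ allows polynomial weights in $z$. Telescoping gives
$$(K+B)\chi=-z+D+(B\mathcal G)^{N+1}z=-z+D+O(\varepsilon^{1+\theta}).$$
Since $\mathcal Gz=\mu_0z$, we have $\chi=\mu_0z+O(\varepsilon^\theta)$, and likewise for its derivatives.

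For $u\in C_c^\infty$, let $u_2=\mathcal G\big(z\otimes z:\nabla(\mu_0^\top\nabla u)\big)$. Then
$$\mathcal L\big(u+\varepsilon\chi\cdot\nabla u+\varepsilon^2u_2\big)=T_0\operatorname{div}(\mu_0^\top\nabla u)+\varepsilon^{-1}D\cdot\nabla u+O(\varepsilon^\theta).$$
The limiting operator has smooth coefficients, so $C_c^\infty$ is a core. By (7) and Lemma 4, it suffices to show that $D/\varepsilon\to b$ uniformly.

We have $B\mathcal Gz=-\delta\mu_0gz$ and $\pi z=\pi(gz)=0$. Also $\pi(gA_0\,\cdot)=0$, so the leftmost $B$ in each term of $D$ contributes a factor $\eta$. Therefore
$$D=-\delta\eta\,\mu_0\Big[\pi(hQJ)+\delta\,\pi(gh\Delta_zJ)+\pi\big(hQ\mathcal G[\delta gA_0J+\eta hQJ]\big)+O(\varepsilon^{2\theta})\Big]. \tag{20}$$
If $\Gamma$ is not scalar, then $\delta\eta=\varepsilon$ and we are done.

Suppose that $\gamma_0$ is scalar, and let $k\neq0$. The function $\mathcal G(k\cdot z\,e^{ik\cdot y})=ie^{ik\cdot y}$ does not depend on $z$. For $e\perp k$, the function $\mathcal G(e\cdot z\,e^{ik\cdot y})$ is odd in $e\cdot z$, by reflection symmetry. So $\Delta_zJ$ has zero Gaussian mean for every $y$, and the first two terms of (20) vanish. Since $\delta\eta=\varepsilon^{1-\theta}$, we again get $D/\varepsilon\to b$. ∎

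### 5.2 The drift is not zero

**Proposition 8.** *Let $d\ge2$, and let $\mathcal U$ be small enough.*

*(a) There are $g,h$, independent of $x$, and a unit vector $e$ such that $b\cdot e\ge c>0$ on $\mathcal U$.*

*(b) If $\Gamma=I$, every smooth vector field equals $b$ for suitable $g(x,y)$ and $h(x,y)$.*

*Proof.* For (a), by continuity it suffices to show $b\ne0$ at $(\zeta_0,T_0)=(0,1)$. We compute there.

Let $E_{k,\xi}=\exp(ik\cdot y+i\xi\cdot z+|\xi|^2/2)$. Then
$$\pi E_{k,\xi}=1_{k=0},\qquad QE_{k,\xi}=-(\xi\cdot\Gamma\xi)E_{k,\xi},\qquad A_0E_{k,\xi}=-\xi\cdot\nabla_\xi E_{k,\xi},$$
and $KE_{k,\xi}=\big[(k-\Gamma^\top\xi)\cdot\nabla_\xi-k\cdot\xi\big]E_{k,\xi}$. Hence
$$e^{sK}E_{k,\xi}=e^{-\phi_s}E_{k,\xi_s},\qquad\text{where}\quad \dot\xi_s=k-\Gamma^\top\xi_s,\quad \xi_0=\xi,\quad \phi_s=\int_0^sk\cdot\xi_t\,dt.$$
For $k\ne0$ it follows that
$$\pi\big(e^{-ik\cdot y}Q\mathcal GE_{k,\xi}\big)=-U(k,\xi),\qquad U(k,\xi):=\int_0^\infty(\xi_s\cdot\Gamma\xi_s)\,e^{-\phi_s}\,ds. \tag{21}$$

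Since $\xi_s\cdot\Gamma\xi_s=\dot\phi_s-\xi_s\cdot\dot\xi_s$, we have $U=1-\int_0^\infty\xi_s\cdot\dot\xi_s\,e^{-\phi_s}ds$. Here $\dot\xi_s$ decays exponentially, so $U$ extends to a smooth even function near $(k,\xi)=0$. Put $\xi_\infty=(\Gamma^\top)^{-1}k$. Expanding $e^{-\phi_s}$ and integrating by parts gives
$$\begin{gathered}U=1+\tfrac12(|\xi|^2-|\xi_\infty|^2)+U_4+O(|(k,\xi)|^6),\\ U_4=\tfrac12\int_0^\infty(|\xi_\infty|^2-|\xi_s|^2)\,k\cdot\xi_s\,ds.\end{gathered} \tag{22}$$
This expansion can be differentiated term by term. Finally, note that $ze^{ik\cdot y}=-i\nabla_\xi E_{k,\xi}|_{\xi=0}$.

**Non-scalar $\Gamma$.** Take $g=2\cos(k\cdot y)$ and $h=2\sin(k\cdot y)$. By (19) and (21),
$$b=2\Gamma^{-1}\nabla_\xi U(k,0).$$

*Case 1: $\Gamma^s$ is not scalar.* Choose orthonormal vectors $n,e$ with $e\cdot\Gamma^sn\ne0$, and let $k=rn$ with $r\ge1$. At $\xi=0$,
$$\partial_eU=\int_0^\infty\Big[2(e^{-s\Gamma^\top}e)\cdot\Gamma^s\xi_s-(\xi_s\cdot\Gamma\xi_s)\int_0^sk\cdot e^{-\tau\Gamma^\top}e\,d\tau\Big]e^{-\phi_s}ds.$$
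Substitute $s=t/r$ and let $r\to\infty$. Then $\xi_s\to tn$ and $\phi_s\to t^2/2$. The first term in brackets is $O(t)$. The second is $O(t^4/r)$, because $k\perp e$. Moreover,
$$\phi_s=\tfrac12|\xi_s|^2+\int_0^s\xi_\tau\cdot\Gamma\xi_\tau\,d\tau\gtrsim\min(t^2,t).$$
Dominated convergence gives $r\,\partial_eU(rn,0)\to2e\cdot\Gamma^sn\ne0$.

*Case 2: $\Gamma^s=cI$.* Replacing $(\Gamma,k)$ by $(\Gamma/c,k/c)$ leaves $U$ unchanged, so assume $c=1$. On some invariant plane, identified with $\mathbb C$, the matrix $\Gamma^\top$ acts as multiplication by $1+i\omega$ with $\omega\ne0$. In that plane take $k=1+i\omega$, $e=i$ and $\xi=0$. Then $\xi_s=1-e^{-(1+i\omega)s}$, and (22) gives
$$\begin{aligned}\partial_eU_4&=\int_0^\infty\Big[-e^{-s}\sin\omega s+e^{-2s}(\sin2\omega s+\omega\cos2\omega s)-\tfrac12e^{-3s}(\sin\omega s+\omega\cos\omega s)\Big]ds\\&=-\frac{2\omega}{9+\omega^2}.\end{aligned}$$
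Hence $\partial_eU(rk,0)\ne0$ for small $r>0$.

**The case $\Gamma=I$.** Now $\xi_s=k+e^{-s}(\xi-k)$, and (22) gives
$$U_4(k,\xi)=-\tfrac16\big(|\xi|^2\,k\cdot\xi+(k\cdot\xi)^2\big)-\tfrac1{12}|k|^2|\xi|^2+\tfrac5{12}|k|^4.$$
For a unit vector $e\perp k$, and with $a=1-e^{-t}$, define
$$\mathcal T_{k,e}[f]=\int_0^\infty e^{-t-|k|^2(t-a)}\,(\partial_ef)(ak)\,dt.$$
Then $j:=\mathcal G(e\cdot z\,e^{ik\cdot y})=-i\,\mathcal T_{k,e}[E_{k,\cdot}]$. For $k'\ne0$, (21) gives
$$\begin{aligned}
\pi\big(e^{-ik'\cdot y}Q\mathcal G[e^{i(k'-k)\cdot y}A_0j]\big)&=-i\,\mathcal T_{k,e}[\xi\cdot\nabla_\xi U(k',\xi)],\\
\pi\big(e^{-ik'\cdot y}Q\mathcal G[e^{i(k'-k)\cdot y}Qj]\big)&=-i\,\mathcal T_{k,e}[\,|\xi|^2U(k',\xi)].
\end{aligned}$$
The functional $\mathcal T_{k,e}$ annihilates radial functions of $\xi$. Suppose $k,k'=O(r)$. Using $e^{-t}dt=da$, we find
$$\begin{aligned}
\mathcal T_{k,e}[\xi\cdot\nabla_\xi U(k',\xi)]&=-\tfrac16(k'\cdot e)\big(|k|^2+2k\cdot k'\big)+O(r^5),\\
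\mathcal T_{k,e}[\,|\xi|^2U(k',\xi)]&=-(k'\cdot e)\,|k|^2\big(\tfrac1{30}|k|^2+\tfrac1{12}k\cdot k'\big)+O(r^7).
\end{aligned} \tag{23}$$

Take $k_1=re_1$, $k_2=2re_2$ and $k_3=k_1+k_2$. Only triples of frequencies with sum zero contribute to (19).

If $\alpha\le\beta$, take $g=2\cos(k_1\cdot y)+2\cos(k_2\cdot y)$ and $h=2\sin(k_3\cdot y)$. The term of (19) with two factors $h$ has no such triple. The modes $\pm k_2$ of $J\cdot e_2$ are independent of $z$, so $A_0$ kills them. Hence
$$b\cdot e_2=-2\,\mathcal T_{k_1,e_2}[\xi\cdot\nabla_\xi U(k_3,\xi)]=2r^3+O(r^5).$$

If $\alpha>\beta$, exchange $g$ and $h$, and take $e=(2e_1-e_2)/\sqrt5\perp k_3$. Then
$$b\cdot e=2\sum_{l=1}^2\mathcal T_{k_3,e}[\,|\xi|^2U(k_l,\xi)]=\sqrt5\,r^5+O(r^7).$$
Fixing a small $r$ proves (a).

For (b), let $b_*\ne0$ be the drift just found. Choose $O_1,\dots,O_d\in SO(d)$ with two properties:

- the vectors $O_jb_*$ form a basis;
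- three of the frequencies $\pm O_jk_l$ can sum to zero only if they have the same index $j$.

Each condition excludes finitely many proper analytic subsets of the connected manifold $SO(d)^d$, so such a choice exists.

Add the $d$ rotated copies of $(g,h)$, multiplying the sine in the $j$-th copy by a smooth amplitude $a_j(x)$. There are no cross terms in (19), and each copy contributes linearly in its sine. Thus
$$b=\sum_ja_j(x)\,b_j(\zeta_0(x),T_0(x)),\qquad b_j(0,1)=O_jb_*.$$
For small $\mathcal U$ the $b_j$ form a basis throughout $\mathcal U$. We can therefore solve for smooth amplitudes $a_j$ that give any prescribed smooth $b$. ∎

## 6. Proofs of Theorems 2 and 3

We add oscillations one at a time, at widely separated scales.

Write $c=(\zeta,T)$. Let $P^\varepsilon[c]$ be the family of laws of $X^\varepsilon$, indexed by $(x,z)$, in the thermal medium with friction $\Gamma+\zeta I$, temperature $T$ and no force. Let $P[c,G]$ be the family of laws of $X[\Gamma+\zeta I,T,G]$. Fix a bounded metric $d_0$ for weak convergence on path space, and set
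$$\mathsf d(P,P')=\sum_{j\ge1}2^{-j}\sup_{|x|,|z|\le j}d_0(P_{x,z},P'_{x,z}).$$
Proposition 7, Lemma 5 and continuity at fixed mass all allow convergent initial data. They therefore give convergence in $\mathsf d$.

Choose $t\ge0$ such that $(\alpha',\beta')=(\alpha+t,\beta+t)$ is critical. We apply Section 5 with these exponents.

### The construction

Start with $\varepsilon_0=1$, $c_1=(0,1)$, and a small closed ball $\mathcal B_1$ about $c_1$ in the supremum norm, whose elements take values in $\mathcal U$. Suppose that a smooth $c_n=(\zeta_n,T_n)$ and a ball $\mathcal B_n$ about it are given. Profiles $g_n,h_n$ will be specified below. Let $G_n=(\Gamma+\zeta_nI)b$ be the force they produce over the background $c_n$.

1. By Proposition 7 with $g=h=0$, choose $\varepsilon_n'<\varepsilon_{n-1}/2$ such that $\mathsf d(P^{\varepsilon_n'}[c_n],P[c_n,0])<1/n$. By continuity at fixed mass, shrink $\mathcal B_n$ so that the same inequality holds for $P^{\varepsilon'_n}[c]$, for every Hölder $c\in\mathcal B_n$.

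2. Put
$$c_{n+1}=c_n+\big(\varepsilon_n^{\alpha'}g_n(x,x/\varepsilon_n),\ \varepsilon_n^{\beta'}h_n(x,x/\varepsilon_n)\big).$$
By Proposition 7, choose $\varepsilon_n<\varepsilon_n'$ so small that $c_{n+1}$ lies in the interior of $\mathcal B_n$ and $\mathsf d(P^{\varepsilon_n}[c_{n+1}],P[c_n,G_n])<1/n$.

3. Choose a closed ball $\mathcal B_{n+1}\subset\mathcal B_n$ about $c_{n+1}$, of radius at most $1/n$, on which the last inequality persists.

The $c_n$ converge uniformly to some $c\in\bigcap_n\mathcal B_n$. In both applications they are bounded in $C^\alpha\times C^\beta$. Hence $c\in C^\alpha\times C^\beta$, and
$$\mathsf d\big(P^{\varepsilon_n'}[c],P[c_n,0]\big)<\tfrac1n,\qquad \mathsf d\big(P^{\varepsilon_n}[c],P[c_n,G_n]\big)<\tfrac1n. \tag{24}$$

### Proof of Theorem 2

Use the profiles of Proposition 8(a) at every step. Since $\varepsilon_{n+1}\le\varepsilon_n/2$ and $0<\alpha'<1$,
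$$\sum_n\varepsilon_n^{\alpha'}\min(1,|x-x'|/\varepsilon_n)\lesssim|x-x'|^{\alpha'}.$$
The same holds for $\beta'$. So the $c_n$ are bounded in $C^{\alpha'}\times C^{\beta'}$.

The forces $G_n$ are bounded in $C^\theta$ and converge uniformly to $G=\gamma b$, where $b=b(\zeta(x),T(x))$. This force vanishes nowhere. By (24) and Lemma 5, the two subsequences converge to $P[c,0]$ and $P[c,G]$.

Suppose that the two limit laws agree for some starting point $x$. Take $0\ne\varphi\in C_c^\infty$ and let $u=R_1\varphi$, where $R_1$ is the resolvent without force. Then $u\in C_0\cap C^{1+\alpha}$, so $\nabla u\in C_0$. By the uniqueness proved in Lemma 5, $u$ lies in the domains of both generators, $L$ and $L+b\cdot\nabla$.

It follows that $\int_0^t(b\cdot\nabla u)(X_s)\,ds$ is a continuous martingale of finite variation, and hence vanishes. Therefore $R_1|b\cdot\nabla u|(x)=0$. The strong maximum principle gives $b\cdot\nabla u\equiv0$.

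So $u$ is constant along the integral curves of $b$. These curves escape to infinity, because $b\cdot e\ge c>0$. Thus $u\equiv0$, which contradicts $\varphi\neq0$. ∎

### Proof of Theorem 3

Take $\Gamma=I$. Now $t>0$. Let $\mathcal D$ be a countable subset of $C_c^\infty(\mathbb R^d;\mathbb R^d)$ that is dense for the $C^1$ norm. Let $(G_n)$ list each element of $\mathcal D$ infinitely often. By Proposition 8(b), choose $g_n,h_n$ that produce exactly $G_n$.

Once these profiles are fixed, the $n$-th increment has $C^\alpha\times C^\beta$ norm $O(\varepsilon_n^t)$. We may therefore require in step 2 that this norm be at most $2^{-n}$.

By (24) and Lemma 5, $P[c,G]$ is a limit point of $P^\varepsilon[c]$ as $\varepsilon\to0$, for every $G\in\mathcal D$. The set of limit points is closed. Every $G\in C^\theta$ is a locally uniform limit of elements of $\mathcal D$ that are bounded in $C^\theta$. A last application of Lemma 5 completes the proof. ∎
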